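# The dispersion relations of soliton and breather gases on arbitrary spectral supports

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kuijlaars and Tovbis solved the nonlinear dispersion relations of a focusing NLS soliton gas whose spectral support is a compact subset of the open upper half-plane. We extend their theorem to every bounded support, with arbitrary contact with the real axis. For unbounded supports we give a necessary and sufficient condition for the density of states to exist. For bounded supports we also determine the support of the density of states and prove a sharp bound on the effective velocity. Finally, we prove existence and uniqueness for breather gases. We show that the expected positivity fails for them in general, and we prove two corrected versions of it.

## 1. Previous results

Let $H$ be the open upper half-plane, write $z=x+iy$, and put
$$g(z,w)=\frac1\pi\log\left|\frac{z-\bar w}{z-w}\right|,\qquad G\mu(z)=\int g(z,w)\,d\mu(w).$$
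The nonlinear dispersion relations (NDR) of El and Tovbis [ET] are
$$G\mu+\sigma u=y,\qquad G\nu+\sigma v=-4xy\qquad\text{on }\Gamma. \tag{1}$$
Here $\Gamma$ is the spectral support, $\sigma\ge0$ is given, and $\mu=u\lambda$, $\nu=v\lambda$ for a reference measure $\lambda$. The measure $\mu$ is the density of states, and $s=v/u$ is the effective velocity.

The best general result I know is that of Kuijlaars and Tovbis [KT, Theorems 1.3, 1.6, 4.3]. They assume that

* $\Gamma$ is a compact subset of $H$;
* $\sigma$ is continuous;
* $\lambda$ is finite, has support $\Gamma$, and has a bounded continuous potential.

They prove that (1) is uniquely solvable and that $\mu$ is the positive minimizer of an energy. They leave open the case where $\Gamma$ meets $\mathbb R$, announcing without proof the case of a transversal curve [KT, Remark 2.1].

Later work covers special cases. Bertola and Tovbis [BT] treat the first equation with $\sigma\equiv0$ on finite unions of continua, which may meet $\mathbb R$. Explicit families are solved in [ET, CERT, TW1, TW2]. For breather gases, Tovbis and Wang [TW1, §1] state that the analogues of the results of [KT] are expected, and they assume existence, uniqueness and $u\ge0$.

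## 2. New results

The kernel and the right-hand sides of (1) vanish on $\mathbb R$, so we discard the real points of $\Gamma$. "Closed" means relatively closed in $H$, and "q.e." means outside a polar set.

**Definition.** A *gas* $(\Gamma,\lambda,\sigma)$ consists of a closed set $\Gamma\subset H$, a positive Borel measure $\lambda$ on $\Gamma$ that charges no polar set, and a Borel function $\sigma:\Gamma\to[0,\infty)$, such that

* $Z=\{\sigma=0\}$ is closed;
* $m=\sigma^{-1}\lambda|_S$ is finite on compact subsets of $S=\Gamma\setminus Z$.

Every triple allowed in [KT] is a gas.

Let $\mathcal M$ be the space of signed Radon measures $\mu$ on $H$ that charge no polar set and satisfy $G|\mu|\not\equiv\infty$. The last condition is equivalent to
$$\int\frac{y}{1+|z|^2}\,d|\mu|<\infty. \tag{2}$$
Write $\mathcal M^+$ for the positive measures in $\mathcal M$.

Call $\mu\in\mathcal M$ *admissible* if it is carried by $\Gamma$ and $\mu|_S=u\lambda|_S$ for some function $u$. Put
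$$L\mu=G\mu+\sigma u,\qquad\text{with }\sigma u:=0\text{ on }Z.$$
A property holds *essentially* if it holds $\lambda$-a.e. on $S$ and q.e. on $Z$. It then holds $|\mu|$-a.e. for every admissible $\mu$. A *solution* of $L\mu=\varphi$ is an admissible $\mu$ for which this equation holds essentially.

For positive admissible measures, $Q(\mu,\tau)=\int L\mu\,d\tau$ is symmetric. The functional of [KT] is
$$J(\mu)=Q(\mu,\mu)-2\int\varphi\,d\mu,$$
defined on the cone $\mathcal C$ of positive admissible measures with $Q(\mu,\mu)<\infty$.

**Theorem 1 (any gas).**

(a) For every $\varphi$, the equation $L\mu=\varphi$ has at most one solution.

(b) Let $\varphi$ be continuous on $\Gamma$, with $|\varphi|\le G\rho$ on $\Gamma$ for some positive $\rho$ of finite energy. Then $J$ has a unique minimizer $\mu$. It satisfies $L\mu\ge\varphi$ essentially, with equality $\mu$-a.e.

(c) Suppose also that $\varphi$ is the restriction of a nonnegative superharmonic function on $H$. Then $\mu$ solves $L\mu=\varphi$, and $G\mu\le\varphi$ on $H$. For a suitable version of $u$, the equation holds at every point of $\Gamma$, except possibly at points of $Z$ where $Z$ is thin.

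(d) For every $\rho\in\mathcal M$, the equation $L\mu=G\rho$ has a solution $T\rho$. The map $T$ is linear. If $\rho\ge0$, then $T\rho\ge0$ and $G(T\rho)\le G\rho$.

By (6) below, the bound in (b) holds whenever $\Gamma$ is bounded and $|\varphi|\le Cy$. It is therefore automatic for compact $\Gamma\subset H$, and Theorem 1 contains the main theorem of [KT].

**Theorem 2 (bounded support).** Let $\Gamma\subset\{|z-c|\le R\}$ with $c\in\mathbb R$.

(a) Both equations (1) have unique solutions $\mu,\nu$. The measure $\mu$ is positive and minimizes $J$ for $\varphi=y$. Moreover $\nu=s\mu$ for some function $s$, and
$$\mu(H)\le2R,\qquad\int y\,d\mu\le\frac{\pi R^2}2,\qquad|s+4c|\le8R\quad\mu\text{-a.e.}$$
All three constants are sharp.

(b) If $\Gamma\subset(0,iR]$, the KdV relations $L\mu=y/2$, $L\nu=-2y^3$ of [KT, §2.2] have unique solutions, and $|\nu|\le6R^2\mu$. The constant is sharp.

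(c) Let $\Omega$ be the unbounded component of $H\setminus Z$. The density of states satisfies $u>0$ $\lambda$-a.e. on $S\cap\Omega$, and $u=0$ $\lambda$-a.e. on $S\setminus\Omega$. Its support in $H$ is
$$\operatorname{supp}\mu=\operatorname{supp}(\lambda|_\Omega)\cup\partial^*\Omega.$$
Here $\partial^*\Omega$ is the set of $z\in H\cap\partial\Omega$ such that $B\setminus\Omega$ is nonpolar for every disc $B\subset H$ centered at $z$.

(d) If $Z$ is a countable union of compact rectifiable Jordan arcs and a polar set, then $\mu|_Z$ is absolutely continuous with respect to arclength. If $\lambda$ is arclength on these arcs, then (1) is solved by functions $u,v\in L^1(\lambda)$.

A free soliton has velocity $-4x$. For $c=0$, part (a) therefore says that no effective speed exceeds twice the largest free speed in the half-disc.

For unbounded $\Gamma$, put $A_0=\{|z|\le2\}$ and $A_n=\{2^{n-1}\le|z|\le2^{n+1}\}$ for $n\ge1$. Let $-I_n$ be the minimum of $J$, with $\varphi=y$, for the gas restricted to $\Gamma_n=\Gamma\cap A_n$.

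**Theorem 3 (arbitrary support).** The equation $L\mu=y$ has a solution if and only if
$$\sum_n4^{-n}I_n<\infty. \tag{3}$$
The solution is then unique and positive. If $\sum_n2^{-n}I_n<\infty$, the second equation in (1) also has a unique solution.

The next result solves the equation of state with no reference to $\lambda$ or $\sigma$. Its hypothesis holds for every density of states in Theorem 2(a).

**Theorem 4 (equation of state).** Let $\mu$ be a positive measure on $H\cap\{|z-c|\le R\}$ with $G\mu\le y$ on $H$. Then
$$s(z)=-4x+\frac1y\int g(z,w)\,[s(z)-s(w)]\,d\mu(w)\qquad\mu\text{-a.e.} \tag{4}$$
has exactly one solution $s\in L^1(\mu)$. It satisfies $|s+4c|\le8R$.

For breather gases, fix $\delta>0$ and let $R_0(z)=\sqrt{z^2+\delta^2}\sim z$, with cut $[-i\delta,i\delta]$. The NDR [ET, KT, TW1] are
$$K\mu+\sigma u=\operatorname{Im}R_0,\qquad K\nu+\sigma v=-2\operatorname{Im}(zR_0), \tag{5}$$
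where $K$ has kernel
$$k(z,w)=g(z,w)+\frac1\pi\log\left|\frac{R_0(z)R_0(w)+zw+\delta^2}{R_0(\bar z)R_0(w)+\bar zw+\delta^2}\right|.$$

**Theorem 5 (breather gases).** Let $\Gamma$ be bounded and meet the cut in at most a polar set.

(a) Each equation in (5) has a unique solution among finite admissible measures.

(b) If the gas is invariant under $z\mapsto-\bar z$, then $\mu\ge0$.

(c) Positivity fails in general. Let $\Gamma=[\varepsilon,\delta]+i\delta/2$, let $\lambda$ be arclength, and let $\sigma\ge0$ be a fixed constant. Then $\mu$ changes sign for all small $\varepsilon>0$.

(d) Under the hypotheses of [KT] with $\sigma>0$, moving the cut restores positivity. There is a domain $D_*\subset H$, with $H\setminus D_*$ bounded, that carries a branch $R_*\sim z$ of $\sqrt{z^2+\delta^2}$. The density $u$ vanishes a.e. off $D_*$, and $|u|$ solves on $\Gamma\cap D_*$ the first equation (5) written with $R_*$.

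**Credit for methods.** The variational approach is from [KT]. The two comparison measures in §5 are the known condensates of [ET, CERT]. The function $y-G\mu$ solves a Schrödinger equation with potential $2m$, and Theorem 2(c) rests on a strong maximum principle of the type due to Ancona and Brezis–Ponce [BP]; we prove the version we need. For $\sigma\equiv0$, condition (3) is Lelong-Ferrand's test for minimal thinness at infinity [LF]. Related Wiener tests for Schrödinger operators appear in [GH].

## 3. Tools

We use the following classical facts [AG, D]. With our normalization, $\Delta G\mu=-2\mu$.

**(P1)** If $\mu\in\mathcal M^+$ is carried by a Borel set $A$, then $\mu=\sum_j\mu|_{E_j}$, where the $E_j\subset A$ are disjoint compact sets and each $G(\mu|_{E_j})$ is finite and continuous. This follows from Lusin's theorem and the continuity principle.

**(P2)** *Domination.* If $\mu\in\mathcal M^+$, $h\ge0$ is superharmonic, and $G\mu\le h$ $\mu$-a.e., then $G\mu\le h$ on $H$. To see this, apply the minimum principle to the partial sums in (P1) with $A=\{G\mu\le h\}$.

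**(P3)** If $\mu,\rho\in\mathcal M^+$ and $G\mu\le G\rho$, then $\int h\,d\mu\le\int h\,d\rho$ for every superharmonic $h\ge0$. Indeed, $h$ is an increasing limit of potentials.

**(P4)** The energy $\|\mu\|^2=\int G\mu\,d\mu$ is positive definite. Positive measures of finite energy lie in $\mathcal M^+$ and form a complete metric space (Cartan's theorem). Convergence in energy implies vague convergence. Every nonpolar Borel set carries a nonzero compactly supported positive measure of finite energy.

**(P5)** If two superharmonic functions agree q.e. on a set that is not thin at $z$, they agree at $z$.

We also use
$$g(z,w)=\frac1{2\pi}\log\left(1+\frac{4y\operatorname{Im}w}{|z-w|^2}\right)\le\frac{2y\operatorname{Im}w}{\pi|z-w|^2}. \tag{G}$$

**Lemma 6.** Let $\tau\in\mathcal M$. If $G\tau\le0$ $\tau^+$-a.e. and $G\tau\ge0$ $\tau^-$-a.e., then $\tau=0$.

*Proof.* By (P2), $G\tau^+\le G\tau^-$ and $G\tau^-\le G\tau^+$ on $H$. Taking Laplacians gives $\tau^+=\tau^-$. ∎

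## 4. Proof of Theorem 1

**(a)** Let $\tau$ be the difference of two solutions, with density $u_\tau$ on $S$. Then $G\tau=-\sigma u_\tau$ holds $|\tau|$-a.e., and Lemma 6 applies.

**(b)** Since $\int|\varphi|\,d\mu\le\|\rho\|\|\mu\|$, we have $J\ge-\|\rho\|^2$. For $\mu\in\mathcal C$ put $f=\sigma u$. Then $\mu|_S=fm$ and $Q(\mu,\mu)=\|\mu\|^2+\|f\|_{L^2(m)}^2$.

For a minimizing sequence $(\mu_n)$, the parallelogram law gives
$$\|\mu_n-\mu_j\|^2+\|f_n-f_j\|^2_{L^2(m)}=2J(\mu_n)+2J(\mu_j)-4J\Big(\frac{\mu_n+\mu_j}2\Big)\longrightarrow0.$$
Hence $f_n\to f$ in $L^2(m)$. By (P4), $\mu_n$ converges in energy and vaguely to a positive measure $\mu$, which is carried by $\Gamma$.

Every $\psi\in C_c(H\setminus Z)$ lies in $L^2(m)$, so $\int\psi\,d\mu=\int\psi f\,dm$. Thus $\mu|_S=fm$, $\mu\in\mathcal C$, and $Q(\mu_n,\mu_n)\to Q(\mu,\mu)$.

The function $G\rho-\varphi$ is nonnegative and lower semicontinuous on $\Gamma$, and $\int G\rho\,d\mu_n\to\int G\rho\,d\mu$. Therefore $\limsup\int\varphi\,d\mu_n\le\int\varphi\,d\mu$, and $\mu$ is a minimizer. The parallelogram law also gives uniqueness.

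The first variation gives
$$\int(L\mu-\varphi)\,d\tau\ge0\quad\text{for all }\tau\in\mathcal C,$$
with equality for $\tau=\mu$. Let $N=\{z\in\Gamma:L\mu<\varphi\}$.

If $N\cap Z$ were nonpolar, (P4) would give a nonzero $\tau\in\mathcal C$ carried by it, a contradiction.

If $\lambda(N\cap S)>0$, choose a compact $E\subset N\cap S$ with $0<m(E)<\infty$. By (P1) we may shrink $E$ so that $\tau=m|_E$ is nonzero and has finite energy. Then $Q(\tau,\tau)=\|\tau\|^2+m(E)<\infty$, again a contradiction.

So $L\mu\ge\varphi$ essentially. Taking $\tau=\mu$ gives equality $\mu$-a.e.

**(c)** By (b), $G\mu\le\varphi$ $\mu$-a.e., hence everywhere by (P2). On $Z$ and on $S\cap\{u=0\}$ we therefore have $\varphi\le L\mu=G\mu\le\varphi$ essentially. On $S\cap\{u>0\}$, equality $\mu$-a.e. is the same as equality $\lambda$-a.e. So $\mu$ is a solution.

For the last assertion, take $u=(\varphi-G\mu)/\sigma$ on $S$ and use (P5) on $Z$.

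**(d)** Let $\rho\ge0$. By (P1), $\rho=\sum\rho_j$, where each $\rho_j$ has compact support and a continuous potential. Part (c) gives positive solutions of $L\mu_j=G\rho_j$ with $G\mu_j\le G\rho_j$. Their sum $\mu$ satisfies $G\mu\le G\rho$, so it is admissible, and it solves $L\mu=G\rho$.

For signed $\rho$, subtract the solutions for $\rho^+$ and $\rho^-$. Linearity follows from (a). ∎

**Restriction formula.** A closed subset $\Gamma'\subset\Gamma$ inherits a gas, with its own operator $T'$. If $L\mu=\varphi$ on $\Gamma$, direct substitution shows that the solution on $\Gamma'$ is
$$\mu'=\mu|_{\Gamma'}+T'(\mu|_{\Gamma\setminus\Gamma'}). \tag{R}$$

## 5. Proofs of Theorems 2 and 4

### Theorem 2(a)

Since $-4xy=-4(x-c)y-4cy$, we may assume $c=0$. Let $\rho=R\sin\theta\,d\theta$ on the semicircle $z=Re^{i\theta}$, $0<\theta<\pi$. Then
$$G\rho=y\min\Big(1,\frac{R^2}{|z|^2}\Big),\qquad G(-8x\rho)=-4xy\min\Big(1,\frac{R^4}{|z|^4}\Big). \tag{6}$$
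Indeed, the right-hand sides are continuous, are harmonic off the semicircle, and vanish on $\mathbb R\cup\{\infty\}$. Their radial derivatives jump by $-2\sin\theta$ and $16x\sin\theta$ respectively.

On $\Gamma$, the potentials (6) equal the right-hand sides of (1). So the solutions are
$$\mu=T\rho,\qquad\nu=T(-8x\rho).$$
By Theorem 1(a,c), $\mu$ is the minimizer. Positivity of $T$ gives
$$8R\mu\pm\nu=T\big(8(R\mp x)\rho\big)\ge0,$$
so $\nu=s\mu$ with $|s|\le8R$.

Since $G\mu\le G\rho$, (P3) with $h=1$ and $h=y$ gives
$$\mu(H)\le\rho(H)=2R,\qquad\int y\,d\mu\le\int y\,d\rho=\pi R^2/2.$$
When $\Gamma$ is the semicircle and $\sigma\equiv0$, we have $\mu=\rho$ and $s=-8x$. Hence all three constants are sharp.

### Theorem 2(b)

Let $F=\sqrt{z^2+R^2}\sim z$, and let $\kappa=y(R^2-y^2)^{-1/2}dy$ on $(0,iR)$. Computing the jumps of the normal derivatives across this segment gives
$$G\kappa=\operatorname{Im}(z-F),\qquad G\big((\tfrac32R^2-3y^2)\kappa\big)=\operatorname{Im}\big(z^3-F^3+\tfrac32R^2F\big).$$
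Both analytic functions on the right are $O(1/z)$ at infinity. On the segment $F$ is real, so these potentials equal $y$ and $-y^3$ there. Thus
$$\mu=T(\kappa/2),\qquad\nu=T\big((6R^2-12y^2)\kappa/2\big).$$
Positivity of $T$ gives $|\nu|\le6R^2\mu$. The case $\Gamma=(0,iR]$, $\sigma\equiv0$ shows sharpness.

### Theorem 2(c)

Put $W=y-G\mu$. This function is subharmonic, with $0\le W\le y$ and $\Delta W=2\mu$. It vanishes q.e. on $Z$, and $\mu=Wm$ on $H\setminus Z$.

On a bounded component of $H\setminus Z$, the function $W$ is bounded and tends to $0$ at quasi-every boundary point, by upper semicontinuity and $W\le y$. The extended maximum principle gives $W=0$ there.

We next show that $W>0$ q.e. in $\Omega$. Let $P$ be the polar set of those $a\in\Omega$ for which $\log|z-a|$ is not $m$-integrable near $a$.

*Claim.* If $a\in\Omega\setminus P$, $W(a)=0$ and $\overline{B(a,r_1)}\subset\Omega$, then $W=0$ on $B(a,r_1)$.

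Write $t=|z-a|$, and let $M(r)$ be the mean of $W$ on the circle $t=r$. Jensen's formula and Poisson's inequality give
$$M(r)=\frac1\pi\int_{t<r}W\log\frac rt\,dm,\qquad W(z)\le\frac{r+t}{r-t}M(r)\quad(t<r).$$
Let $r_0\in[0,r_1]$ be maximal with $W=0$ on $\{t<r_0\}$, and suppose $r_0<r_1$. Then $W=0$ on $\{t\le r_0\}$, by hypothesis if $r_0=0$ and by (P5) otherwise.

Since $\frac{r+t}{r-t}\log\frac rt\le2+\log\frac rt$, for $r_0<r<r_1$ we obtain
$$M(r)\le\frac{M(r)}\pi\int_{r_0<t<r}\Big(2+\log\frac{r_1}t\Big)dm.$$
The integral tends to $0$ as $r\downarrow r_0$. So $M(r)=0$ for some $r>r_0$, and then $W=0$ on $\{t<r\}$. This contradicts maximality and proves the claim.

Suppose $W$ vanished at a point of $\Omega\setminus P$. Then the interior $O$ of $\{W=0\}\cap\Omega$ would be nonempty. Since $O\setminus P$ is dense in $O$, the claim shows that $O$ is closed in $\Omega$, so $O=\Omega$. This is impossible because $G\mu(iy)\to0$ as $y\to\infty$. Hence $W>0$ on $\Omega\setminus P$, which proves the assertions about $u=W/\sigma$.

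In particular, $\mu|_\Omega$ and $\lambda|_\Omega$ have the same support. Suppose $\mu(B)=0$ for a disc $B$ centered at a point of $\partial^*\Omega$. Then $W$ is harmonic and nonnegative in $B$, has a zero there, and is not identically zero. This is impossible, so $\partial^*\Omega\subset\operatorname{supp}\mu$.

Conversely, any point outside $\operatorname{supp}(\lambda|_\Omega)\cup\partial^*\Omega$ is the center of a disc $B$ of one of two kinds. Either $B\cap\Omega=\emptyset$, so that $W=0$ q.e. on $B$. Or $\lambda(B\cap\Omega)=0$ and $B\setminus\Omega$ is polar. In both cases $\mu(B)=0$.

### Theorem 2(d)

Let $A\subset Z$ be one of the arcs, and enlarge $R$ so that the semicircle misses $A$. By (R), $\mu|_A\le\mu_A$, where $\mu_A$ solves $G\mu_A=y$ q.e. on $A$. By uniqueness, $\mu_A$ is the classical balayage of $\rho$ onto $A$:
$$\mu_A=\int\omega_{H\setminus A}(z,\cdot)|_A\,d\rho(z),$$
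where $\omega$ denotes harmonic measure.

On $A$ we have $\omega_{H\setminus A}\le\omega_{\widehat{\mathbb C}\setminus A}$. By the F. and M. Riesz theorem, harmonic measure of a simply connected domain whose boundary has finite length is absolutely continuous with respect to length [P]. This proves the assertion for $\mu$. Integrability of $u$ and $v$ follows from (a). ∎

### Theorem 4

Since $G\mu$ is locally bounded, $\mu\in\mathcal M^+$. For $0<t<1$, consider the gas on the half-disc with
$$\lambda=t\mu,\qquad\sigma=y-tG\mu\ge(1-t)y.$$
Its density of states is $t\mu$, with $u\equiv1$. By Theorem 2(a), $\mu$ is finite, and there is $s_t$ with $|s_t+4c|\le8R$ and
$$tG(s_t\mu)+(y-tG\mu)s_t=-4xy\qquad\mu\text{-a.e.}$$

Along a sequence $t\uparrow1$, $s_t$ converges weak* in $L^\infty(\mu)$ to some $s$ with $|s+4c|\le8R$. Since $g(z,\cdot)\in L^1(\mu)$, we have $G(s_t\mu)\to G(s\mu)$ pointwise and boundedly on the half-disc. Thus
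$$G(s\mu)+(y-G\mu)s=-4xy\qquad\mu\text{-a.e.},$$
which is (4).

If $d\in L^1(\mu)$ is the difference of two solutions, the measure $\tau=d\cdot\mu$ satisfies $G\tau=-(y-G\mu)d$ $\mu$-a.e. Lemma 6 gives $\tau=0$. ∎

## 6. Proof of Theorem 3

Let $\mu_n,\nu_n$ solve (1) on $\Gamma_n$. By Theorems 1 and 2,
$$I_n=\int y\,d\mu_n<\infty,\qquad G\mu_n\le y,\qquad|\nu_n|\le2^{n+4}\mu_n. \tag{7}$$

**Necessity.** Let $\mu$ solve $L\mu=y$; we do not assume $\mu\ge0$. By symmetry of $Q$,
$$I_n=\int L\mu\,d\mu_n\le Q(|\mu|,\mu_n)=\int L\mu_n\,d|\mu|.$$
Here $L\mu_n\le y$ essentially on $\Gamma$, and $L\mu_n=G\mu_n$ off $\Gamma_n$.

Let $n\ge1$ and $A_n^*=\{2^{n-2}\le|z|\le2^{n+2}\}$. For $z\notin A_n^*$ and $w\in A_n$ we have $|z-w|\ge\frac14\max(|z|,2^n)$. So (G) gives
$$I_n\le\int_{A_n^*}y\,d|\mu|+\frac{32}\pi I_n\int\frac{y}{\max(|z|,2^n)^2}\,d|\mu|.$$
The last integral tends to $0$, by (2) and dominated convergence. Hence $I_n\le2\int_{A_n^*}y\,d|\mu|$ for large $n$. The sets $A_n^*$ have bounded overlap, so (2) implies (3).

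**Sufficiency.** We show that $L\mu=\varphi$ is solvable on $\Gamma$ whenever it has solutions $\tau_n$ on $\Gamma_n$ with
$$\sum_n4^{-n}\int y\,d|\tau_n|<\infty. \tag{8}$$
By (7), this gives both existence statements.

Take a smooth partition of unity $(\chi_n)$ with $\operatorname{supp}\chi_n\subset A_n$, $|\nabla\chi_n|\le C2^{-n}$ and $|\Delta\chi_n|\le C4^{-n}$. For $w\in H$ put
$$e_{n,w}=-\nabla\chi_n\cdot\nabla g(\cdot,w)-\tfrac12\,g(\cdot,w)\,\Delta\chi_n.$$
This function lies in $L^{3/2}(H)$ and is supported in $A_n$. We identify it with the measure $e_{n,w}\,dA$, where $dA$ is area. Then
$$(\chi_n(z)-\chi_n(w))\,g(z,w)=Ge_{n,w}(z). \tag{9}$$
Indeed, both sides extend continuously in $z$, vanish on $\mathbb R\cup\{\infty\}$, and have the same distributional Laplacian.

Direct computation gives
$$|\nabla_zg|=\frac{2\operatorname{Im}w}{\pi|z-w||z-\bar w|},\qquad g\le\frac{2\operatorname{Im}w}{\pi|z-w|}.$$
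Also $y\le|z-\bar w|$ and $\int_{A_n}|z-w|^{-1}dA(z)\le C2^n$. Hence
$$\int y\,|e_{n,w}|\,dA\le C\operatorname{Im}w,$$
with $C$ independent of $n$ and $w$.

Put $e_n=\int e_{n,w}\,d\tau_n(w)$. By (8) and the last bound, the series $\tau=\sum\chi_n\tau_n$ and $e=\sum e_n$ converge absolutely in the norm (2). So $\tau$ is admissible and $e\in\mathcal M$.

Integrating (9) against $\tau_n$ gives $\chi_nG\tau_n=G(\chi_n\tau_n)+Ge_n$ q.e. The identities $\chi_nL\tau_n=\chi_n\varphi$ hold essentially on $\Gamma$, and summing them gives
$$L\tau+Ge=\varphi.$$
Therefore $\tau+Te$ is a solution.

**Positivity.** Let $L\mu=y$. Put $B_N=\Gamma\cap\{|z|\le N\}$, with operator $T_N$, and let $\theta_N$ be the restriction of $|\mu|$ to $\Gamma\setminus B_N$.

The solution on $B_N$ is positive, so (R) gives $\mu|_{B_N}+T_N\theta_N\ge0$. Hence $\mu^-|_{B_N}\le T_N\theta_N$, and
$$G(\mu^-|_{B_N})\le G\theta_N.$$
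The right-hand side tends to $0$ wherever $G|\mu|<\infty$. So $\mu^-=0$. Uniqueness is Theorem 1(a). ∎

**Examples.**

1. If $\Gamma\subset\{y\le h\}$, Theorem 2 gives $I_n\le2^{n+2}h$. So every gas in a horizontal strip has a density of states.

2. Let $\Gamma=i(0,\infty)$, let $\lambda$ be arclength, and let $\sigma=y^a$. Then a density of states exists exactly when $a>1$. Indeed, $\mu_n\le ym$ gives $I_n\le C2^{n(3-a)}$ for $n\ge1$. For $a\le1$, testing $J$ on multiples of $\lambda|_{\Gamma_n}$ gives $I_n\ge C^{-1}4^n$.

## 7. Proof of Theorem 5

The map $p(\zeta)=\frac\delta2(\zeta-\zeta^{-1})$ is a branched double cover $H\to H$, with involution $\iota(\zeta)=-1/\zeta$. It maps $H\cap\{|\zeta|>1\}$ conformally onto $D=H\setminus(0,i\delta]$.

Write $z=p(\zeta)$ and $w=p(\eta)$ with $|\zeta|,|\eta|>1$. Then $R_0(z)=\frac\delta2(\zeta+\zeta^{-1})$, and
$$z-w=\frac\delta2\,\frac{(\zeta-\eta)(1+\zeta\eta)}{\zeta\eta},\qquad R_0(z)-R_0(w)=\frac\delta2\,\frac{(\zeta-\eta)(\zeta\eta-1)}{\zeta\eta},$$
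$$R_0(z)R_0(w)+zw+\delta^2=\frac{\delta^2}2\,\frac{(1+\zeta\eta)^2}{\zeta\eta}.$$
These identities give
$$g(z,w)=g(\zeta,\eta)+g(\zeta,\iota\eta),\qquad k(z,w)=g(\zeta,\eta)-g(\zeta,\iota\eta), \tag{10}$$
$$g(R_0(z),R_0(w))=g(\zeta,\eta)-g(\zeta,1/\bar\eta). \tag{11}$$

**(a)** Lift the gas to $\tilde\Gamma=p^{-1}(\Gamma)$, with $\tilde\sigma=\sigma\circ p$ and with $\tilde\lambda$ equal to a copy of $\lambda$ on each sheet. This is a bounded $\iota$-invariant gas. Its operator $\tilde L$ commutes with $\iota$.

Finite admissible measures $\mu$ on $\Gamma$ correspond bijectively to finite admissible $\iota$-odd measures $\tilde\mu$ on $\tilde\Gamma$. Put $\varphi_1=\operatorname{Im}\zeta$ and $\varphi_2=-2\operatorname{Im}\zeta^2$. By (10), the equations (5) are equivalent to
$$\tilde L\tilde\mu=\tfrac\delta2(\varphi_1-\varphi_1\circ\iota),\qquad\tilde L\tilde\nu=\tfrac{\delta^2}4(\varphi_2-\varphi_2\circ\iota).$$
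Theorem 2 gives finite solutions of $\tilde L\alpha_j=\varphi_j$ for $j=1,2$. Hence
$$\tilde\mu=\tfrac\delta2(\alpha_1-\iota_*\alpha_1),\qquad\tilde\nu=\tfrac{\delta^2}4(\alpha_2-\iota_*\alpha_2)$$
are solutions. They are unique by Theorem 1(a).

**(b)** The map $R_0:D\to H$ is conformal and commutes with $z\mapsto-\bar z$. It carries the gas on $\Gamma\cap D$ to a bounded symmetric gas, which may touch $\mathbb R$. By Theorem 2, the density of states of the image gas is finite and positive. By uniqueness it is symmetric.

By (10) and (11),
$$k(z,w)+k(z,-\bar w)=g(R_0(z),R_0(w))+g(R_0(z),R_0(-\bar w)).$$
So the pullback of that density of states solves the first equation (5).

**(c)** As $\varepsilon$ varies, the lifts of the segments to $|\zeta|>1$ stay in one compact set $E\subset H\cap\{|\zeta|\ge1,\ \operatorname{Re}\zeta>0\}$. On $E\times E$,
$$|1+\zeta\eta|^2-|\zeta-\eta|^2=(|\zeta|^2-1)(|\eta|^2-1)+4\operatorname{Re}\zeta\operatorname{Re}\eta>0.$$
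By (G),
$$g(\zeta,\iota\eta)=\frac1{2\pi}\log\left(1+\frac{4\operatorname{Im}\zeta\operatorname{Im}\eta}{|1+\zeta\eta|^2}\right).$$
So $k$ is positive and lower semicontinuous on $E\times E$. Thus $b\le k\le g$ on $\Gamma\times\Gamma$, with $b>0$ independent of $\varepsilon$.

Since $k>0$ and $\operatorname{Im}R_0>0$ on $\Gamma$, we cannot have $\mu\le0$. Suppose that $\mu\ge0$ along a sequence $\varepsilon\to0$. The equation gives $b\,\mu(\Gamma)\le\operatorname{Im}R_0(z)$ for a.e. $z\in\Gamma$, hence for all $z\in\Gamma$ by continuity. Therefore
$$\mu(\Gamma)\le b^{-1}\operatorname{Im}R_0(\varepsilon+i\delta/2)\longrightarrow0.$$
Integrating the equation against $\lambda$ now gives
$$\int_\Gamma\operatorname{Im}R_0\,d\lambda\le(\sup G\lambda+\sigma)\,\mu(\Gamma)\longrightarrow0.$$
The left-hand side has a positive limit, which is a contradiction.

**(d)** Put $W_1=\varphi_1-G\alpha_1$ and $W=\frac\delta2(W_1-W_1\circ\iota)$. Then $0\le W_1\le\varphi_1$ and
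$$\tilde\mu=(W/\tilde\sigma)\tilde\lambda,\qquad\Delta W=2\tilde\mu,\qquad W\le\tfrac\delta2\operatorname{Im}\zeta.$$

We have $\alpha_1\le C\tilde\lambda$, and $G\tilde\lambda=(G\lambda)\circ p$ is continuous. The lower semicontinuous functions $G\alpha_1$ and $G(C\tilde\lambda-\alpha_1)$ have a continuous sum, so both are continuous. Hence $W$ is continuous.

On the open set $U=\{W>0\}$, the function $W$ is subharmonic. By the maximum principle, $U$ has no bounded component. By (G), $W=\frac\delta2\operatorname{Im}\zeta\,(1+O(|\zeta|^{-2}))$ at infinity, so $U$ contains all large $\zeta\in H$. Hence $U$ is connected.

Since $\iota U=\{W<0\}$, the map $p$ is injective on $U$. Set $D_*=p(U)$ and $R_*(p(\zeta))=\frac\delta2(\zeta+\zeta^{-1})$ for $\zeta\in U$, and extend $R_*$ by Schwarz reflection.

Over $H\setminus D_*$ we have $W=0$, so $u=0$ a.e. there. On $U$, the density of $\tilde\mu$ is $|u|\circ p$. The identities (10) are algebraic, so they hold for $R_*$ with $\zeta,\eta\in U$. The lifted equation restricted to $U$ is therefore the asserted equation for $|u|$. ∎
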